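\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\dmin}{d_{\min}}
\newcommand{\dcm}{d_{\mathrm{CM}}}

\title{Points of least degree on Shimura curves are almost always CM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix an indefinite quaternion discriminant $D>1$. We prove that for almost all levels $N$, every point of least degree on the Shimura curve $X_0^D(N)_{/\Q}$ is a CM point. More precisely, the least degree is $(\log N)^{\frac12\log 2+o(1)}$, while every non-CM point has degree greater than $(\log N)^{2/5}$. The main step is a count of low-degree points at prime level which is uniform in the degree. It rests on a rigidity property of correspondences and on a small annihilator of the Mordell--Weil group. We also determine the least degree of a point on $X_1^D(N)_{/\Q}$ in certain infinite families.
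\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The degrees of CM points on modular and Shimura curves are now well understood. Clark--Genao--Pollack--Saia \cite{CGPS22} studied the least degree $\dcm(X)$ of a CM point on a classical modular curve $X$. Saia \cite{Sai22} determined the residue fields of all CM points on the Shimura curves $X_0^D(N)_{/\Q}$, which parametrize abelian surfaces with quaternionic multiplication (QM) together with a QM-cyclic $N$-isogeny. He deduced that all but finitely many of these curves have a sporadic CM point.

Behind this work lies the expectation that CM points are the points of lowest degree. Write $\dmin(X)$ for the least degree of any closed point on $X$. Results on CM points bound $\dmin(X)$ from above, but they do not restrict the remaining points. In this paper we confirm the expectation for almost all levels.

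\begin{theorem}\label{main}
Fix an indefinite quaternion discriminant $D>1$ over $\Q$. For all $N$ coprime to $D$ outside a set of natural density zero, the following hold:
\begin{enumerate}
\item Every closed point of degree at most $(\log N)^{2/5}$ on $X_0^D(N)_{/\Q}$ is a CM point.
\item As $N\to\infty$, we have
\[ \dmin(X_0^D(N))=\dcm(X_0^D(N))=(\log N)^{\frac12\log 2+o(1)}. \]
\end{enumerate}
In particular, every point of least degree on $X_0^D(N)_{/\Q}$ is a CM point.
\end{theorem}

Here $\frac12\log 2=0.3465\ldots<2/5$. For almost all $N$, the algorithm of \cite{Sai22} therefore accounts for \emph{all} points of degree up to $(\log N)^{2/5}$, and it computes $\dmin(X_0^D(N))$.

For a fixed degree $d$, Elkies \cite{Elk04} conjectured that the non-cuspidal points of degree $d$ on $X_0(N)$, and even on its full Atkin--Lehner quotient, are CM once $N$ is large; see \cite{AHS26} for recent evidence. For fixed $d$ and almost all $N$, the statement for $X_0^D(N)$ follows quickly from the finiteness results of Frey and Abramovich \cite{Frey94,Abr96} and from Ohta's open image theorem \cite{Oht74}. That argument is not quantitative. Since the least degree typically grows with $N$, it says nothing about points of least degree. For these we need estimates which are uniform in $d$.

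As in the work of Mazur and Merel \cite{Maz77,Mer96} (see also \cite{Yap26}), we use a rank zero quotient of a Jacobian. Our curves have no cusps at which to apply a formal immersion, so we instead count isolated points in a fiber of the map to this quotient. The basic geometric fact is the following.

\begin{theorem}\label{quasifinite}
There is a constant $C=C(D)$ with the following property. Let $r\geq C$ be prime, let $X=X_0^D(r)_{/\C}$, and let $A$ be any quotient of the Jacobian of $X$ with $\dim A\geq Cd^2$. If $x_1,\ldots,x_d\in X(\C)$ are pairwise not QM-isogenous, then $(x_1,\ldots,x_d)$ is isolated in its fiber under the Abel--Jacobi map $X^d\to A$.
\end{theorem}

The closest earlier work known to us is that of Parent \cite{Par18}, who used the map to the winding quotient to bound the heights of the quadratic points on $X_0(p)$ which do not come from $X_0^+(p)(\Q)$.

The proof is organized as follows. After giving background in \S\ref{background}, we prove Theorem \ref{quasifinite} in \S\ref{correspondences} by showing that correspondences of degree less than a constant times the genus are Hecke correspondences. In \S\ref{annihilator} we construct a Hecke operator of nearly polynomial size which kills the Mordell--Weil group and has large rank. These results and B\'ezout's theorem give, in \S\ref{primelevel}, a bound for the number of suitable non-CM points of degree at most $d$ on $X_0^D(r)$. We must exclude points whose isogeny class is reflected at $r$ by the Galois action, but each such prime $r$ costs a factor of $2$ in the degree. A typical level has too many prime factors for all of them to be reflected, and this yields Theorem \ref{main}(1) in \S\ref{generallevel}. Part (2) is proved in \S\ref{CMsection}.

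For $X_1^D(N)$ we obtain less. In \S\ref{X1section} we prove the following by a short local argument.

\begin{theorem}\label{X1}
Let $D>1$ and let $N\geq5$ be coprime to $D$.
\begin{enumerate}
\item If $X_1^D(N)_{/\Q}$ has a closed point of degree $d$, then $p^{12d}\equiv1\pmod N$ for each prime $p\mid D$.
\item Suppose that no prime dividing $D$ is $1$ modulo $3$, that $N$ is a power of a prime $\ell\equiv1\pmod3$, and that some prime $p\geq5$ dividing $D$ is a primitive root modulo $N$. Then
\[ \dmin(X_1^D(N))=\dcm(X_1^D(N))=\phi(N)/3. \]
\item Under GRH for Dedekind zeta functions, $\dmin(X_1^D(N))=N^{1+o(1)}$ for almost all $N$.
\end{enumerate}
\end{theorem}

For example, $\dmin(X_1^{10}(7^a))=2\cdot7^{a-1}$ for all $a\geq1$.

Theorem \ref{X1}(3) is our only conditional statement. We do not prove that points of least degree are CM for \emph{every} large $N$: our method needs $N$ to have many prime factors. We also do not expect the exponent $2/5$ to be optimal.

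\section{Background}\label{background}

Throughout, $B$ is the indefinite quaternion algebra of discriminant $D>1$ and $\mathcal O$ is a maximal order in $B$. All implied constants may depend on $D$. So may the positive constants $c$ and $C$, whose values can change between occurrences. The degree of a geometric point is the degree of its residue field over $\Q$.

\subsection{Isogeny classes}\label{trees}

Let $(A,\iota)$ be a QM abelian surface over $\overline{\Q}$ without CM, and let $\mathcal I\subset X^D(1)(\overline{\Q})$ be its class under QM-equivariant isogenies. For $\ell\nmid D$, the homothety classes of $\mathcal O$-stable lattices in $V_\ell(A)$ are the vertices of an $(\ell+1)$-regular tree $\mathcal T_\ell$. For $p\mid D$ there are two such classes. Since the QM-equivariant endomorphism ring is $\Z$, the set $\mathcal I$ is the restricted product of these sets of classes over all primes.

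A point $x\in X_0^D(N)(\overline{\Q})$ over $\mathcal I$ is thus given by
\begin{itemize}
\item a class at each $p\mid D$,
\item a vertex $v_\ell(x)\in\mathcal T_\ell$ for each $\ell\nmid D$, and
\item for each $\ell^a\,\|\,N$, a non-backtracking path of length $a$ starting at $v_\ell(x)$.
\end{itemize}

Let $G_{\mathcal I}$ be the stabilizer of $\mathcal I$ in $\operatorname{Gal}(\overline{\Q}/\Q)$. For $\sigma\in G_{\mathcal I}$, compose $\sigma:V_\ell(A)\to V_\ell(A^\sigma)$ with a QM-equivariant isogeny $A^\sigma\to A$. This gives an action of $G_{\mathcal I}$ on each factor, by automorphisms in the case of the trees, which induces the Galois action on points. This point of view is due to Elkies \cite{Elk04} in the case of elliptic curves.

\subsection{Jacobians and Hecke correspondences}\label{hecke}

From here through \S\ref{primelevel}, $r$ is a sufficiently large prime. We put $X=X_0^D(r)$ and write $X(\C)=\Gamma\backslash\HH$. Let $g\asymp r$ be the genus of $X$ and $J$ its Jacobian. By \cite{Abr96}, the gonality of $X_{/\C}$ is at least $(g-1)/10$.

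By the Jacquet--Langlands correspondence and Faltings' isogeny theorem, $J$ is Hecke-equivariantly isogenous to the $D$-new part of $J_0(Dr)$. In particular it is semistable, so all of its endomorphisms are defined over $\Q$ \cite{Rib75}. Let $\ell_0$ be the least prime not dividing $2D$, and put
\[ T=T_{\ell_0},\qquad \delta=T-(\ell_0+1). \]
Reducing modulo $\ell_0$ and using the Eichler--Shimura relation, we see that $T$ is central in $\operatorname{End}(J_\C)$ and that $\delta$ kills $J(\Q)_{\mathrm{tors}}$. By the Weil bound, $\delta$ is an isogeny.

Let $\mathcal F$ be the set of weight $2$ newforms $f$ on $\Gamma_0(Dr)$ with $a_p(f)=1$ for all $p\mid D$. Each $f\in\mathcal F$ corresponds to a differential $\omega_f\in H^0(X_\C,\Omega^1)$, which we take to have norm $1$ for the inner product $\langle\omega,\omega'\rangle=i\int\omega\wedge\overline{\omega'}$.

By a \textbf{Hecke curve} we mean the image in $X\times X$ of $z\mapsto(z,\gamma z)$, where $\gamma\in B^\times$ has positive norm. Its two projections have the same degree, and its points are pairs of QM-isogenous points.

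Let $h,h':Z\to X$ be maps from a smooth projective curve such that the image of $(h,h')$ is a Hecke curve passing through a pair $(x,x')$ of non-CM points. Then
\begin{equation}\label{coefficient}
\langle h^*\omega_f,h'^*\omega_f\rangle=\deg(h)\,\Phi_f(x,x'),\qquad \Phi_f=\prod_{\ell}\Phi_{f,\ell},
\end{equation}
where $\Phi_{f,\ell}$ is the normalized matrix coefficient at $\gamma$ of the local newvector. It depends only on the relative position of $x$ and $x'$ at $\ell$. We use the following standard values and bounds.
\begin{itemize}
\item For $p\mid D$ the local representation is trivial, so $\Phi_{f,p}=1$.
\item For $\ell\nmid Dr$ we have a tempered spherical function. It equals $1$ if $v_\ell(x)=v_\ell(x')$, and $a_\ell(f)/(\ell+1)$ if these vertices are adjacent. Whenever they are distinct, $|\Phi_{f,\ell}|\leq2\sqrt\ell/(\ell+1)$.
\item At $r$ we have an unramified twist of the Steinberg representation. Thus $\Phi_{f,r}=1$ if $x$ and $x'$ have the same oriented edge in $\mathcal T_r$, and $\Phi_{f,r}=\pm1$ if their edges are opposite. Otherwise, $|\Phi_{f,r}|\leq1/r$.
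\end{itemize}

\section{Correspondences on $X_0^D(r)$}\label{correspondences}

In this section we work over $\C$. The commutator argument in the next proof goes back to work on automorphisms of modular curves \cite{KM88,DLM22}. See \cite{CU03} for related characterizations of Hecke correspondences.

\begin{proposition}\label{rigidity}
Let $Y\subset X\times X$ be an irreducible curve whose projections have degrees $a,b\geq1$. If $Y$ is not a Hecke curve, then $\min(a,b)\geq cg$.
\end{proposition}

\begin{proof}
By symmetry, it suffices to show that $Y$ is a Hecke curve if $2(\ell_0+1)a$ is less than the gonality of $X$. View $Y$ as a correspondence sending a point $P$ to an effective divisor $Y(P)$ of degree $a$.

As $T$ is central in $\operatorname{End}(J)$, the class of $E(P)=TY(P)-YT(P)$ does not depend on $P$. The principal divisor $E(P)-E(P')$ has polar part of degree at most $2(\ell_0+1)a$, so it is zero. A given point occurs in $TY(P)$ or $YT(P)$ for only finitely many $P$. The constant divisor $E(P)$ is therefore zero, and $TY=YT$ as correspondences.

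Let $\widetilde Y\subset\HH\times\HH$ be the preimage of $Y$. Call $P\in X$ bad for $Y$ if, at some $(z,w)\in\widetilde Y$ with $z$ above $P$, there is a branch of $\widetilde Y$ on which the two projections have different local degrees. The set $S$ of bad points is finite. The preimages of $TY$ and $YT$ are unions of translates of $\widetilde Y$ in the second and the first variable, respectively. Hence the bad set of $TY$ is $S$, and that of $YT$ is the support of $T(S)$. It follows that $S$ is stable under $T$. Every orbit of $T$ is dense by strong approximation, so $S$ is empty.

Pull back the hyperbolic metric to the normalization of $Y$ by the two projections, and let $e^{2u}$ be the ratio of the second metric to the first. Since $S$ is empty, $u$ is bounded. Away from a finite set both metrics have curvature $-1$, so that $\Delta u=e^{2u}-1$ for the Laplacian of the first metric. Thus $\max(u,0)$ extends to a subharmonic function on a compact curve, and is constant. The equation rules out a positive constant. So $u\leq0$, and by symmetry $u=0$.

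A general branch of $\widetilde Y$ is therefore the graph of some $\gamma\in\operatorname{PSL}_2(\R)$. As $a$ and $b$ are finite, $\gamma$ commensurates $\Gamma$. It then normalizes the $\Q$-span $B$ of a finite index subgroup of $\Gamma$, and so comes from $B^\times$ by the Skolem--Noether theorem.
\end{proof}

\begin{corollary}\label{correlation}
Let $h,h':Z\to X$ be non-constant maps from a smooth projective curve, and suppose that the image of $(h,h')$ is not a Hecke curve. For any orthonormal $\omega_1,\ldots,\omega_v\in H^0(X,\Omega^1)$, we have
\[ \Big|\sum_{k=1}^v\langle h^*\omega_k,h'^*\omega_k\rangle\Big|\leq C\sqrt{v\deg(h)\deg(h')}. \]
\end{corollary}

\begin{proof}
Let $Y$ be the image, with projections of degrees $a$ and $b$. Let $U$ be the operator it induces on $H^0(X,\Omega^1)$, and let $\|U\|$ be the Hilbert--Schmidt norm. The K\"unneth decomposition and the adjunction formula give
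\[ 2ab-2\|U\|^2=Y\cdot Y\geq-2-(2g-2)(a+b). \]
Hence $\|U\|^2\leq ab+g(a+b)\leq C^2ab$ by Proposition \ref{rigidity}. If $Z\to Y$ has degree $m$, then $h'_*h^*=mU$, $\deg(h)=ma$ and $\deg(h')=mb$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quasifinite}]
Suppose that the fiber contains an irreducible curve through $(x_1,\ldots,x_d)$. Let $Z$ be its normalization and $h_i:Z\to X$ the coordinate maps, of degrees $e_i\geq0$. Let $\omega_1,\ldots,\omega_v$ be an orthonormal basis of the differentials pulled back from $A$. Then $\sum_ih_i^*\omega_k=0$ for each $k$. For $i\neq j$ the image of $(h_i,h_j)$ is not a Hecke curve, so
\[ 0=\sum_k\Big\|\sum_ih_i^*\omega_k\Big\|^2\geq v\sum_ie_i-C\sqrt v\sum_{i\neq j}\sqrt{e_ie_j}\geq(v-Cd\sqrt v)\sum_ie_i. \]
This is impossible if $v>C^2d^2$.
\end{proof}

\section{Annihilating the Mordell--Weil group}\label{annihilator}

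To count points in a fiber we need to control the degree of a polarization. On the winding quotient this would involve congruence moduli, which are hard to bound. We instead map $J$ to itself by a small Hecke operator. To find one, we need nearly a positive proportion of nonvanishing central values.

\subsection{Nonvanishing of central values}

Write $\lambda_f(n)=a_n(f)/\sqrt n$ and $L(s,f)=\sum\lambda_f(n)n^{-s}$, and put
\[ \mathcal F^*=\{f\in\mathcal F: L(1/2,f)\neq0\}. \]
Positive proportion results of this kind are due to Iwaniec--Sarnak \cite{IS00} and Kowalski--Michel \cite{KM99}, among others. As we need prescribed signs at the primes dividing $D$, we include a proof. We use a truncated Euler product as mollifier, in the manner of \cite{RS15}.

\begin{proposition}\label{nonvanishing}
We have $\#\mathcal F^*\gg r(\log\log r)^{-C}$.
\end{proposition}

\begin{proof}
\emph{Step 1: averaging.} We use the Petersson formula for newforms of squarefree level \cite[Prop. 2.8]{ILS00}. There are positive weights $w_f\asymp L(1,\operatorname{sym}^2f)^{-1}$ such that, for $(m,Dr)=1$ and $n\mid D$,
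\[ \sum_{f}w_f\lambda_f(m)\lambda_f(n)=\frac1{12}\sum_{LL'=Dr}\frac{\mu(L)L'}{\psi((n,L))}\sum_{k\mid L^\infty}\frac{\Delta_{L'}(mk^2,n)}{k}. \]
Here $f$ runs over all newforms of weight $2$ and level $Dr$, $\psi$ is the Dedekind psi function, and $\Delta_{L'}$ is the usual Petersson sum of level $L'$. The Ramanujan bound and Weil's bound for Kloosterman sums give, respectively,
\[ \Delta_{L'}(mk^2,n)\ll(mk)^\epsilon,\qquad \Delta_{L'}(mk^2,n)=\mathbf 1_{mk^2=n}+O(km^{1/2}L'^{-3/2+\epsilon}). \]
Use the first estimate when $r\mid L$ or $k>r$, and the second otherwise. The set $\mathcal F$ is detected by $\prod_{p\mid D}\frac12(1+\sqrt p\,\lambda_f(p))$. Put
\[ \Av(\alpha_f)=\frac{12\cdot2^{\omega(D)}}{\phi(D)\,r}\sum_{f\in\mathcal F}w_f\alpha_f, \]
where $\omega(D)$ is the number of primes dividing $D$. For $m\leq r^2$ coprime to $Dr$, we obtain
\[ \Av(\lambda_f(m))=\mathbf 1_{m=1}+O\big(r^\epsilon(r^{-1}+m^{1/2}r^{-3/2})\big). \]

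For $\ell\nmid Dr$, let $\lambda(\ell)$ be independent Sato--Tate random variables, and extend $\lambda$ by the Hecke relations. The $\lambda(m)$ are then orthonormal. For coefficients $c_m\ll r^\epsilon$ supported on $m\leq r^{6/5}$ coprime to $Dr$, it follows that
\begin{equation}\label{model}
\Av\Big(\sum_m\frac{c_m\lambda_f(m)}{\sqrt m}\Big)=\E\Big(\sum_m\frac{c_m\lambda(m)}{\sqrt m}\Big)+O(r^{-1/4}).
\end{equation}

\emph{Step 2: mollified moments.} Put $\log R=\log r/(\log\log r)^3$ and $K=\lceil(\log\log r)^2\rceil$. Let
\[ M(z)=\prod_{\ell\leq R,\ \ell\nmid D}\Big(1-\frac{z\lambda(\ell)}{\sqrt\ell}+\frac{z^2}{\ell}\Big), \]
and let $M$ be the sum of the coefficients of $z^0,\ldots,z^K$ in $M(z)$. Thus
\begin{equation}\label{truncation}
M=M(1)+\frac1{2\pi i}\oint_{|z|=2}\frac{M(z)\,dz}{(1-z)z^{K+1}}.
\end{equation}
This is a combination of the $\lambda(m)/\sqrt m$ with $m\leq R^K=r^{o(1)}$, with coefficients $O(\log r)$. Let $M_f$ be the same expression in the $\lambda_f(m)$.

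With $\zeta_D(s)=\prod_{p\mid D}(1-p^{-s})^{-1}$, set
\[ W_1(s)=\zeta_D(1+s)\Gamma(1+s)r^{11s/10},\qquad W_2(s)=2\zeta_D(1+s)^2\Gamma(1+s)^2\Big(\frac{Dr}{4\pi^2}\Big)^s. \]
Let $\mathcal L_f(s)=\sum_{(n,Dr)=1}\lambda_f(n)n^{-1/2-s}$, and let $\mathcal L(s)$ be its random analog. For $j=1,2$, the functional equation gives
\[ L(1/2,f)^j=\frac1{2\pi i}\int_{(2)}\mathcal L_f(s)^jW_j(s)\frac{ds}s+O(r^{-1/2}). \]
The error accounts for the terms divisible by $r$ and, when $j=1$, for the exponentially small dual sum. Terms with $n>r^{23/20}$ are negligible, so the Hecke relations and \eqref{model} give
\begin{equation}\label{moment}
\Av\big(L(1/2,f)^jM_f^j\big)=\frac1{2\pi i}\int_{(2)}\E\big(\mathcal L(s)^jM^j\big)W_j(s)\frac{ds}s+O(r^{-1/4}).
\end{equation}

The expectation $\E(\mathcal L(s)^jM(z_1)\cdots M(z_j))$ is an Euler product over $\ell\nmid Dr$. For $\ell>R$ the factor is $1$ if $j=1$, and $(1-\ell^{-1-2s})^{-1}$ if $j=2$. For $\ell\leq R$ the factor is $1+O(1/\ell)$, uniformly for $|z_i|\leq2$ and $\operatorname{Re}s\geq-1/\log R$, because $\E\lambda(\ell)=0$. When all $z_i=1$, this factor has value $1$ and derivative $O(\ell^{-1}\log\ell)$ at $s=0$. The expectation therefore has the form $\zeta(1+2s)^{j-1}P_j(s)$, where $P_j$ is holomorphic and $O((\log r)^C)$ in the stated region. When all $z_i=1$, we have
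\[ P_1(0)=1,\qquad P_2(0)\asymp\frac1{\log R},\qquad \frac{P_2'}{P_2}(0)\ll\log R. \]

Insert \eqref{truncation} in \eqref{moment}. On the line $\operatorname{Re}s=1/\log r$, the terms involving an integral in $z$ contribute $O(2^{-K}(\log r)^C)=o(1)$. In the remaining term, move the line to $\operatorname{Re}s=-1/\log R$. The new integral is $O(r^{-1/\log R}(\log r)^C)=o(1)$. The residues at $s=0$ give
\[ \Av\big(L(1/2,f)M_f\big)=\zeta_D(1)+o(1),\qquad \Av\big(L(1/2,f)^2M_f^2\big)\ll\frac{\log r}{\log R}. \]
By Cauchy--Schwarz,
\begin{equation}\label{weighted}
\sum_{f\in\mathcal F^*}w_f\gg r(\log\log r)^{-3}.
\end{equation}

\emph{Step 3: removing the weights.} Since the level is squarefree, the representations $\operatorname{sym}^2f$ are cuspidal and distinct. We have $w_f\ll\log r$ for every $f$ by \cite{HL94}. The zero density theorem of Kowalski--Michel \cite[Thm. 2]{KM02} provides a fixed $\eta>0$ such that, for all but $O(r^{1/2})$ forms $f$, the function $L(s,\operatorname{sym}^2f)$ has no zero with $\operatorname{Re}s\geq1-\eta$ and $|\operatorname{Im}s|\leq(\log r)^3$. For these $f$, the Borel--Carath\'eodory theorem and a contour shift give
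\[ \log L(1,\operatorname{sym}^2f)=\sum_{\ell\leq(\log r)^C}\frac{\lambda_f(\ell^2)}{\ell}+O(1), \]
so $w_f\ll(\log\log r)^C$. The other forms contribute $O(r^{1/2}\log r)$ to \eqref{weighted}, and the result follows.
\end{proof}

\subsection{A small annihilator}

Let $\mathbb T\subset\operatorname{End}(J)$ be generated by the $T_n$ with $(n,Dr)=1$. Let $\mathcal S$ be the set of weight $2$ newforms of level $D$ or $Dr$. Taking eigenvalues, $t\mapsto(t_f)_f$, embeds $\mathbb T$ as a lattice in $\R^{\mathcal S}$. We write $|t|=\max_f|t_f|$.

\begin{proposition}\label{small}
There exists $t\in\mathbb T$ such that
\begin{enumerate}
\item $t\cdot J(\Q)=0$,
\item the set $\{f:t_f\neq0\}$ lies in $\mathcal F$ and has at least $r^{1/2}$ elements, and
\item $\log|t|\ll\log r\,(\log\log r)^C$.
\end{enumerate}
\end{proposition}

\begin{proof}
The forms $\sum_{(n,Dr)=1}a_n(f)q^n$, for $f\in\mathcal S$, are linearly independent and have level dividing $(Dr)^3$. By the Sturm bound, the $T_n$ with $n\leq(Dr)^4$ span $\R^{\mathcal S}$. As $|T_n|\leq2n$ and $\#\mathcal S\ll r$, Hadamard's inequality shows that $\mathbb T$ has covolume at most $r^{Cr}$.

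The set $\mathcal F^*$ is Galois stable \cite{Sh77}. Hence $I=\mathbb T\cap\R^{\mathcal F^*}$ is a lattice of rank $s=\#\mathcal F^*$. Its covolume is that of $\mathbb T$ divided by that of the projection of $\mathbb T$ to $\R^{\mathcal S\setminus\mathcal F^*}$. The projection is an order in a product of totally real fields, so its covolume is at least $1$. Thus $I$ has covolume at most $r^{Cr}$.

Every nonzero $t\in I$ has $|t|\geq1$, since its coordinates form a Galois stable set of algebraic integers. Minkowski's second theorem then gives $\lceil s/2\rceil$ independent elements of $I$ of size at most $r^{2Cr/s}$. The union of their supports has at least $s/2$ elements. Some linear combination $t'$, with integer coefficients between $0$ and $s$, is nonzero on the whole union, as only $s$ hyperplanes need to be avoided.

The abelian variety $t'J$ is isogenous to a product of newform quotients attached to elements of $\mathcal F^*$. It has finitely many rational points by Kolyvagin--Logachev \cite{KL89}. So $t=\delta t'$ satisfies (1), while (2) and (3) follow from Proposition \ref{nonvanishing}.
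\end{proof}

\section{Non-CM points on $X_0^D(r)_{/\Q}$}\label{primelevel}

Let $d$ be a sufficiently large integer, and put $y=d^{13}$. The Galois conjugates of a point may be isogenous to each other, so Theorem \ref{quasifinite} does not apply to them directly. We use the following notions to handle this.

\begin{definition}
Let $x\in X_0^D(N)(\overline{\Q})$ lie over a non-CM isogeny class $\mathcal I$.
\begin{enumerate}
\item We call $x$ \textbf{centered} if, for each prime $\ell\leq y$ not dividing $D$, the $G_{\mathcal I}$-orbit of $v_\ell(x)$ is a single vertex or a pair of adjacent vertices.
\item For $\sigma\in G_{\mathcal I}$, let $\varepsilon_\ell(\sigma)\in\Z/2\Z$ be the parity of the distance from $v$ to $\sigma v$, for any vertex $v$ of $\mathcal T_\ell$. We say that $\mathcal I$ is \textbf{reflected} at a prime $r>y$ if some $\sigma\in G_{\mathcal I}$ has $\varepsilon_r(\sigma)=1$ and $\varepsilon_\ell(\sigma)=0$ for all other primes $\ell>y$.
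\end{enumerate}
\end{definition}

Both properties are preserved by Galois conjugation.

\begin{lemma}\label{fewreflections}
If some point over $\mathcal I$ has degree at most $d$, then $\mathcal I$ is reflected at no more than $\log d/\log2$ primes.
\end{lemma}

\begin{proof}
The homomorphism $(\varepsilon_\ell)_{\ell>y}$ is trivial on the stabilizer of that point, which has index at most $d$ in $G_{\mathcal I}$. Its image contains a standard basis vector for each reflected prime.
\end{proof}

Now let $r>y^2$ be prime, and let $t$ be as in Proposition \ref{small}. The correspondence $\delta$ has degree zero, so for each $n$ we have a morphism
\[ \pi_n:X^n\longrightarrow J,\qquad(x_1,\ldots,x_n)\longmapsto t\cdot[\delta(x_1)+\cdots+\delta(x_n)]. \]

\begin{proposition}\label{isolated}
Let $x\in X(\overline{\Q})$ be a centered non-CM point of degree $n\leq d$ whose isogeny class is not reflected at $r$. If $x_1,\ldots,x_n$ are the conjugates of $x$, then $(x_1,\ldots,x_n)$ is an isolated point of $\pi_n^{-1}(0)$.
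\end{proposition}

\begin{proof}
The tuple lies in this fiber because $t$ kills $J(\Q)$. Suppose that it is not isolated. We then have a smooth connected projective curve $Z$, maps $h_i:Z\to X$ which are not all constant, and a point of $Z$ with image $x_i$ under each $h_i$, such that
\begin{equation}\label{relation}
\sum_ih_i^*\omega_f=0\qquad\text{whenever }t_f\neq0.
\end{equation}
Discard the constant maps, and put $e_i=\deg(h_i)$. Let $v\geq r^{1/2}>y$ be the number of $f$ with $t_f\neq0$, and set
\[ G_{ij}=\frac1v\sum_{t_f\neq0}\langle h_i^*\omega_f,h_j^*\omega_f\rangle. \]

Write $i\sim j$ if all of the following hold:
\begin{itemize}
\item the image of $(h_i,h_j)$ is a Hecke curve,
\item $v_\ell(x_i)=v_\ell(x_j)$ for all $\ell>y$, and
\item $x_i$ and $x_j$ have the same oriented edge in $\mathcal T_r$.
\end{itemize}
The first condition says that local lifts of $h_i$ and $h_j$ to $\HH$ differ by an element of $B^\times$. So $\sim$ is an equivalence relation, and $e_i$ is constant on its classes.

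We first claim that
\begin{equation}\label{offdiagonal}
|G_{ij}|\leq Cy^{-1/2}\sqrt{e_ie_j}\qquad\text{if }i\not\sim j.
\end{equation}
If the image is not a Hecke curve, this is Corollary \ref{correlation}. Otherwise we use \eqref{coefficient}. The claim follows from \S\ref{hecke} if $v_\ell(x_i)\neq v_\ell(x_j)$ for some $\ell>y$ other than $r$, or if the two edges in $\mathcal T_r$ are neither equal nor opposite. In the one remaining case, a Galois element carrying $x_i$ to $x_j$ reverses an edge of $\mathcal T_r$ and fixes a vertex of $\mathcal T_\ell$ for every other $\ell>y$. This is excluded because the class is not reflected at $r$.

Next let $\mathcal C$ be an equivalence class, and let $\mathcal I$ be the isogeny class of the $x_i$ with $i\in\mathcal C$. As these points are centered, their vertices at primes $\ell\leq y$ are recorded by vectors $u_i$ in a product of copies of $\Z/2\Z$. The group $G_{\mathcal I}$ acts on this product by translations. So the $u_i$ lie in a coset of a subspace of dimension $k$, where $2^k\leq d$. For $i,j\in\mathcal C$ we have $\Phi_f(x_i,x_j)=H_f(u_i,u_j)$, where
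\[ H_f(u,u')=\prod_{u_\ell\neq u'_\ell}c_\ell,\qquad c_\ell=\frac{a_\ell(f)}{\ell+1},\qquad|c_\ell|\leq\frac{2\sqrt2}3. \]

Choose $k$ coordinates onto which the coset projects bijectively. The product over these coordinates is a tensor product of $k$ matrices $\left(\begin{smallmatrix}1&c_\ell\\c_\ell&1\end{smallmatrix}\right)$. Its least eigenvalue is at least $(1-2\sqrt2/3)^k\geq d^{-5}$. The product over the other coordinates is positive semidefinite, with diagonal entries $1$. By the Schur product theorem, the matrix $H_f$ on the coset has least eigenvalue at least $d^{-5}$. Applying this to the vector of multiplicities of the $u_i$, we find
\[ \sum_{i,j\in\mathcal C}G_{ij}\geq d^{-5}\sum_{i\in\mathcal C}e_i. \]

Together with \eqref{relation} and \eqref{offdiagonal}, this gives
\[ 0=\sum_{i,j}G_{ij}\geq\big(d^{-5}-Cdy^{-1/2}\big)\sum_ie_i=\big(d^{-5}-Cd^{-11/2}\big)\sum_ie_i, \]
a contradiction for large $d$.
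\end{proof}

\begin{theorem}\label{count}
Let $d$ be sufficiently large and let $r>d^{26}$ be prime. Let $\mathcal P_r$ be the set of centered non-CM points in $X_0^D(r)(\overline{\Q})$ of degree at most $d$ whose isogeny class is not reflected at $r$. Then
\[ \#\mathcal P_r\leq\exp\big(Cd\log r\,(\log\log r)^C\big). \]
\end{theorem}

\begin{proof}
By Proposition \ref{isolated}, it suffices to bound the number of isolated points of $\pi_n^{-1}(0)$ for each $n\leq d$. We work over $\C$. Let $\Theta$ be a theta divisor on $J$, and put $L_n=\pi_n^*(3\Theta)$. Let $H$ be the sum of the pullbacks to $X^n$, under the projections $p_i$, of a divisor of degree $2g+1$ on $X$.

Since $3\Theta$ and $H$ are very ample, $L_n+H$ is very ample and $\pi_n^{-1}(0)$ is a linear section of $X^n$ in the resulting embedding. By the refined B\'ezout theorem \cite[Ex. 8.4.2]{Ful98}, it has at most $(L_n+H)^n$ irreducible components.

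The class $n\sum_ip_i^*L_1-L_n$ is nef. Indeed, it is pulled back from a class on $J^n$ whose Hermitian form is semipositive by Cauchy--Schwarz. Also, $\deg L_1$ is three times the squared Hilbert--Schmidt norm of $t\delta$ on $H^0(X,\Omega^1)$, so $\deg L_1\ll g|t|^2$. Therefore
\[ (L_n+H)^n\leq n!\,(n\deg L_1+2g+1)^n\leq(Cr^3|t|^2)^d, \]
and Proposition \ref{small}(3) completes the proof.
\end{proof}

\section{Non-CM points on $X_0^D(N)_{/\Q}$}\label{generallevel}

The idea is that most of the level $N$ can be recovered from a pair of points in one of the sets $\mathcal P_r$.

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $Q$ be large, and put
\[ d=\lceil(\log Q)^{2/5}\rceil,\qquad y=d^{13},\qquad z=\exp\big((\log Q)^{0.59}\big). \]
Write $N=N_0N_1$, where the primes dividing $N_0$ are at most $y$ and those dividing $N_1$ exceed $y$. Call $N\leq Q$ typical if $N_0\leq Q^{1/2}$ and $N$ has at least $0.58\log\log Q$ distinct prime factors in $(y^2,z]$.

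All but $o(Q)$ integers $N\leq Q$ are typical. For the first condition, the mean of $\log N_0$ is $O(\log y)$. The second follows from the Tur\'an--Kubilius inequality, since
\[ \sum_{y^2<\ell\leq z}\frac1\ell=(0.59+o(1))\log\log Q. \]

Suppose that $N$ is typical and that $X_0^D(N)$ has a non-CM point of degree at most $d$. Let $x$ be its image on $X_0^D(N_1)$, lying over the isogeny class $\mathcal I$. We first center $x$. For each $\ell\leq y$ not dividing $D$, the orbit $G_{\mathcal I}\cdot v_\ell(x)$ is finite. The center of its convex hull is a $G_{\mathcal I}$-stable vertex or edge. Replace $v_\ell(x)$ by the nearest vertex of this center, and keep all other data. The new point is centered and is fixed by the stabilizer of $x$. We may therefore assume that $x$ is centered.

We have $\log d/\log2=(0.577\ldots+o(1))\log\log Q$. By Lemma \ref{fewreflections}, there is a prime $r\mid N$ in $(y^2,z]$ at which $\mathcal I$ is not reflected. Write $N_1=r^aN_2$ with $r\nmid N_2$, and let $x'$ be the image of $x$ on $X_0^D(r)$. Let $x''$ be obtained from $x'$ by moving $v_\ell$, for each $\ell\mid N_2$, to the far end of the path belonging to $x$. Both $x'$ and $x''$ lie in $\mathcal P_r$. Moreover, they determine
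\[ N_2=\prod_{\ell\nmid D}\ell^{\operatorname{dist}(v_\ell(x'),\,v_\ell(x''))}. \]

Hence $N$ is determined by $(N_0,r,a,x',x'')$. By Theorem \ref{count}, the number of such $N$ is at most
\[ Q^{1/2}\cdot z\cdot\log Q\cdot\exp\big((\log Q)^{0.99+o(1)}\big)=Q^{1/2+o(1)}. \]
So for all but $o(Q)$ levels $N\leq Q$, there is no non-CM point of degree at most $d$.
\end{proof}

\section{Least degrees of CM points on $X_0^D(N)_{/\Q}$}\label{CMsection}

The typical size of $\dcm$ was studied for $D=1$ in \cite{CGPS22}. We give direct proofs of the two bounds that we need. In this section, $\E$ denotes the mean over integers $N\leq Q$. We use two standard estimates. First, if $F$ is multiplicative with $0\leq F(\ell^k)\leq C$, then \cite[Ch. 0]{HT88}
\begin{equation}\label{meanvalue}
\E F\ll\frac1{\log Q}\exp\Big(\sum_{\ell\leq Q}\frac{F(\ell)}{\ell}\Big).
\end{equation}
Second, for a non-principal real character $\chi$ modulo $q$, the bound $L(1+1/\log Q,\chi)\ll\log q$ gives
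\begin{equation}\label{primesum}
\sum_{\ell\leq Q}\frac{\chi(\ell)}{\ell}\leq\log\log q+O(1).
\end{equation}

\subsection{The lower bound}

\begin{proposition}\label{lower}
If $0<\alpha<\frac12\log2$, then $\dcm(X_0^D(N))>(\log N)^\alpha$ for almost all $N$ coprime to $D$.
\end{proposition}

\begin{proof}
Suppose that $N\leq Q$ and that $X_0^D(N)$ has a point of degree at most $d=(\log Q)^\alpha$ with CM field $K$. A point on $X^D(1)$ with CM by $\mathfrak o$ has degree at least $h(\mathfrak o)$ \cite{Sh67}. So $h_K\leq d$, and $|\Delta_K|\ll d^{2+\epsilon}$ by Siegel's theorem.

Let $\ell\mid N$ be inert in $K$. The associated $\ell$-isogeny is not horizontal \cite[\S4]{Sai22}, so its source or target has conductor divisible by $\ell$. That order has class number at least $(\ell+1)/3$. Since both points have degree at most $d$, we get $\ell\leq3d$.

For a fixed $K$, let $F(N)=2^{\omega(N)}$ if no prime $\ell>3d$ dividing $N$ is inert in $K$, and $F(N)=0$ otherwise. By \eqref{meanvalue} and \eqref{primesum}, we have $\E F\ll(\log\log Q)^C$. Almost all $N\leq Q$ have $\omega(N)\geq(1-\epsilon)\log\log Q$. Summing over $K$, those among them with a CM point of degree at most $d$ make up a proportion
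\[ \ll d^{2+\epsilon}(\log Q)^{-(1-\epsilon)\log2}(\log\log Q)^C. \]
This is $o(1)$ when $\epsilon$ is small.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{upper}
If $\alpha>\frac12\log2$, then $\dcm(X_0^D(N))\leq(\log N)^\alpha$ for almost all $N$ coprime to $D$.
\end{proposition}

\begin{proof}
Fix a small $\epsilon>0$ and a number $z>D$; implied constants may depend on both. Put $M=(\log Q)^{(1+2\epsilon)\log2}$ and $P=4\prod_{\ell\leq z}\ell$, and write $\chi_m=\left(\frac{-m}{\cdot}\right)$. Choose a residue class modulo $P$ on which $m\equiv3\pmod4$, $\chi_m(p)=-1$ for $p\mid D$, and $\chi_m(\ell)=1$ for the other primes $\ell\leq z$. Let $\mathcal M$ be the set of positive $m\leq M$ in this class. Define
\[ F_m(N)=\prod_{\ell\mid N,\ \ell>z}(1+\chi_m(\ell)),\qquad F(N)=\frac1{\#\mathcal M}\sum_{m\in\mathcal M}F_m(N). \]

Suppose that $(N,D)=1$, that $F_m(N)>0$, and that $\ell^2\nmid N$ for all $\ell>z$. Let $\mathfrak o$ be the order of discriminant $-m$. Then $X^D(1)$ has an $\mathfrak o$-CM point, and $\mathfrak o/N\mathfrak o$ has an $\mathfrak o$-stable cyclic subgroup of order $N$. By Shimura reciprocity, $X_0^D(N)$ has a CM point over the ring class field of $\mathfrak o$. Its degree is at most $2h(\mathfrak o)\ll\sqrt M\log M$. The condition on squares excludes a set of density at most $1/z$. As $z$ and $\epsilon$ are arbitrary, it suffices to prove that $F(N)>0$ for almost all $N\leq Q$. We do this by the second moment method.

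Let $\sum^*$ denote a sum over squarefree integers coprime to $P$, and let $\rho(e)$ be the mean of $\chi_m(e)$ over $m\in\mathcal M$. For such an integer $e$ with $1<e\leq M^{3/2}$, the P\'olya--Vinogradov inequality in the variable $m$ gives $\rho(e)\ll M^{-1/5}$. There are $O(M\log M)$ pairs $m,m'\in\mathcal M$ with $mm'$ a square. For $Y\geq M^{3/2}$, the same inequality in the variable $e$ therefore gives
\[ \sum_{Y<e\leq2Y}\rho(e)^2\ll\frac{Y\log M}{M}+M\log M\ll YM^{-2/5}. \]
If $E$ is any fixed power of $M$ and $\tau$ is the divisor function, it follows that
\begin{equation}\label{rho}
\sideset{}{^*}\sum_{1<e\leq E}\frac{\tau(e)|\rho(e)|}{e}\ll M^{-1/6}.
\end{equation}

Consider either $F_m$, or $F_mF_{m'}$ with $mm'$ not a square. This function has the form $\sum^*_{e\mid N}a(e)$. Here $a$ is multiplicative, and $a(\ell)$ is a sum of one or three non-principal characters of modulus at most $M^2$. The series $H(s)=\sum^*a(e)e^{-s}$ is the product of their $L$-functions and of an Euler product which is bounded for $\operatorname{Re}s\geq3/4$. Apply Perron's formula and the convexity bound, first to $\zeta(s)H(s)$ and then to $H(s)$. Uniformly in $m$ and $m'$, the mean of our function is
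\[ H(1)+O(M^2Q^{-c})=\sideset{}{^*}\sum_{e\leq E}\frac{a(e)}{e}+o(1), \]
where $E$ is a sufficiently large fixed power of $M$. In particular, $\E F_m\ll\log M$. Averaging over $m$ and $m'$ and using \eqref{rho}, we get $\E F=1+o(1)$ and
\begin{equation}\label{second}
\frac1{(\#\mathcal M)^2}\sum_{mm'\neq\square}\E(F_mF_{m'})=\sideset{}{^*}\sum_{e_1e_2e_3\leq E}\frac{\rho(e_1e_3)\rho(e_2e_3)}{e_1e_2e_3}+o(1)=1+o(1).
\end{equation}
In the middle expression we have restored the square pairs in the truncated sum, at a cost of $O((\log M)^4/M)$.

Put $u=1+\epsilon$ and $\mathcal G=\{N:\omega(N)\leq u\log\log Q\}$. This set contains almost all $N\leq Q$. On $\mathcal G$ we have $F_{m'}\leq(\log Q)^{u\log2}$, so the square pairs contribute
\[ \ll(\log Q)^{u\log2}\,\frac{(\log M)^2}{M}=o(1) \]
to $\E(\mathbf 1_{\mathcal G}F^2)$. By positivity and \eqref{second}, $\E(\mathbf 1_{\mathcal G}F^2)\leq1+o(1)$. Finally, \eqref{meanvalue} and \eqref{primesum} give
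\[ \E\big((1-\mathbf 1_{\mathcal G})F_m\big)\leq(\log Q)^{-u\log u}\,\E\big(u^{\omega(N)}F_m\big)\ll(\log Q)^{u-1-u\log u}(\log M)^u=o(1). \]
So $\E(\mathbf 1_{\mathcal G}F)=1+o(1)$, and hence $\E(\mathbf 1_{\mathcal G}(F-1)^2)=o(1)$. Thus $F(N)>0$ for almost all $N\leq Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Propositions \ref{lower} and \ref{upper} show that $\dcm(X_0^D(N))=(\log N)^{\frac12\log2+o(1)}$ outside a set of density zero. For large $N$ this is less than $(\log N)^{2/5}$. By part (1), every point of degree at most $\dcm(X_0^D(N))$ is then a CM point.
\end{proof}

\section{Points on $X_1^D(N)_{/\Q}$}\label{X1section}

A QM abelian surface has potentially good, supersingular reduction above each prime dividing $D$. The use of reduction to bound its torsion goes back to Jordan \cite{Jor81}; see also \cite{Cl03,CX08}. Here we keep track of the residue degrees.

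\begin{proof}[Proof of Theorem \ref{X1}]
(1) For $N\geq5$, the curve $X_1^D(N)$ is a fine moduli space \cite{Buz97}. A closed point of degree $d$ with residue field $L$ thus gives a QM abelian surface $A/L$ and a point $P\in A(L)$ of order $N$.

Let $v$ be a place of $L$ above $p\mid D$, with ramification index $e_v$ and residue field of size $q=p^{f_v}$. The surface acquires good reduction over a totally ramified extension of $L_v$. The reduction has $p$-rank zero, since the division algebra $B\otimes\Q_p$ does not act on a $\Q_p$-vector space of dimension $1$ or $2$. So it is supersingular.

Its Frobenius endomorphism $\varphi$ satisfies $\varphi^2-a\varphi+q=0$ for some $a\in\Z$ \cite{Jor86}. By supersingularity, $\varphi^2/q$ is a root of unity, of order $k\in\{1,2,3,4,6\}$. The reduction of $P$ has order $N$ and is fixed by $\varphi$. Therefore
\begin{equation}\label{local}
p^{kf_v}\equiv1\pmod N.
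\end{equation}
Since $k\mid12$ and $d=\sum_{v\mid p}e_vf_v$, this proves (1).

(2) The cases $k=4$ and $k=6$ require $a^2=2q$ and $a^2=3q$, respectively, so $k\leq3$ when $p\geq5$. If $p$ is a primitive root modulo $N$, then \eqref{local} gives $d\geq f_v\geq\phi(N)/3$. Under our hypotheses there is a $(-3)$-CM point of exactly this degree \cite[Prop. 10.1]{Sai22}.

(3) Under GRH, the order of a fixed prime $p$ modulo $N$ is $N^{1-o(1)}$ for almost all $N$ coprime to $p$ \cite{Kur03}. This and (1) give the lower bound. The upper bound follows from Proposition \ref{upper}, because $X_1^D(N)\to X_0^D(N)$ has degree $\phi(N)/2$.
\end{proof}

\end{document}
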